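# A determinant-free proof that the Epps–Pulley spectrum is simple and alternates in parity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gkoumas, Papadatos and Trevezas proved that the limiting covariance operator of the Epps–Pulley normality test has simple positive eigenvalues, with alternately odd and even eigenfunctions. Their proof uses confluent determinants, strict total positivity and exterior powers. We prove the theorem in its general form from Rolle's theorem, the power method and one quadratic identity. The argument also counts the zeros of the eigenfunctions. We then shorten the proof of their classification of coincidences with the unperturbed spectrum.

## 1. Introduction

### The theorem

All Hilbert spaces are real. A *weight* is an integrable function $\theta$ on $\mathbb R$ that is positive almost everywhere. For an integer $r\ge0$, let $A_r$ be the integral operator on $L^2(\theta)$ with kernel

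$$
K_r(s,t)=e^{-(s^2+t^2)/2}\Big(e^{st}-\sum_{j<r}\frac{(st)^j}{j!}\Big)=\sum_{j\ge r}v_j(s)v_j(t),
\qquad v_j(t)=\frac{t^je^{-t^2/2}}{\sqrt{j!}}.
$$

For a centered Gaussian weight, the eigenvalues of $A_3$ are the coefficients of the limiting chi-square series of the Epps–Pulley statistic with estimated mean and variance [4]. The case $r=1$ corresponds to known parameters, and $r=2$ to an estimated mean.

**Theorem 1.** *For every weight $\theta$ and every $r\ge0$, the operator $A_r$ has infinitely many positive eigenvalues, and all of them are simple:*

$$\nu_0>\nu_1>\nu_2>\cdots>0.$$

*The eigenfunction for $\nu_n$ is $t^re^{-t^2/2}f_n(t)$, where $f_n$ is entire and has exactly $n$ real zeros, all simple. If $\theta$ is even, this eigenfunction has parity $(-1)^{r+n}$.*

There is also a version in observation space. Let $\theta$ be even and let $\Phi$ be the standard normal law. Let $L$ be the operator on $L^2(\Phi)$ with kernel

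$$\int (e^{itx}-e^{-t^2/2})(e^{-ity}-e^{-t^2/2})\,\theta(t)\,dt,$$

and let $\Pi$ be the orthogonal projection onto $\{x,\,x^2-1\}^\perp$.

**Corollary 2.** *For every even weight, $A_3$ and $\Pi L\Pi$ have the same positive eigenvalues in each parity. These eigenvalues are simple, and*

$$\lambda_1^{\rm odd}>\lambda_1^{\rm even}>\lambda_2^{\rm odd}>\lambda_2^{\rm even}>\cdots>0 .$$

These statements contain the main theorem of Gkoumas, Papadatos and Trevezas [1, Theorem 6], and its extension to all even weights and all $r\ge1$ [1, Theorem S5].

### Previous work

Ebner and Henze [3] described the spectrum for Gaussian weights by a Fredholm determinant. Ebner, Edelmann, Henze, Ouimet and Richards [2] treat Gaussian weights in every dimension. In dimension one, their Theorem 3.1 gives simplicity within each parity, but does not compare the two parities.

The only proof of alternation that I know is in [1, Section S15]. It follows the classical method of Kellogg and Gantmacher–Krein, surveyed in [5], in the following steps.

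1. Bound the number of zeros of an exponential polynomial.
2. Find the sign of $\det[e^{x_iy_j}]$ by connectedness and a Vandermonde limit.
3. Pass to confluent determinants by divided differences.
4. Eliminate a block and count row and column interchanges, to show that a sign-conjugate of $K_r$ is strictly totally positive.
5. Realize all exterior powers as integral operators on ordered tuples, and identify their spectra.
6. Apply a Perron–Jentzsch argument in each exterior power.
7. Obtain the parities by reflecting determinants of eigenfunctions.

### What is new

The proof in Section 2 uses no determinants or exterior powers, and quotes no oscillation theorem or Perron–Jentzsch theorem. Its only input from operator theory is the spectral theorem for compact self-adjoint operators. One application of Rolle's theorem leads to two facts:

* An eigenfunction with $m$ sign changes has eigenvalue strictly greater than $\nu_{m+1}$.
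* Some eigenfunction with at most $n$ sign changes has eigenvalue at most $\nu_n$.

Comparing them gives simplicity, the zero count and the parity at once. The zero count, and simplicity for weights that are not even, go slightly beyond the statements in [1].

The ingredients have classical sources. Lemma 3 is a form of Laguerre's rule of signs [8, Part V]. Counting sign changes along an iteration goes back to Sturm and Liouville, and Elias and Pinkus [6] use variation diminution to treat totally positive matrices. Interpolating a kernel at the zeros of an eigenfunction is an idea of Melkman and Micchelli [7]. They apply it to $n$-widths with the oscillation theorem already available, whereas here it proves the spectral gap.

Section 4 reproves the second spectral theorem of [1], on coincidences with the eigenvalues of $A_0$. The simplification there is a normalization that makes every term of the relevant series monotone. It also gives the asymptotics asked for in [1, Section 6]. No result of [1] is assumed anywhere.

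## 2. Proof of Theorem 1

### Normalization

Put

$$
w(t)=t^re^{-t^2/2},\qquad d\mu=w^2\theta\,dt,\qquad G(s,t)=\sum_{j\ge0}\frac{(st)^j}{(j+r)!}.
$$

Then $K_r(s,t)=w(s)G(s,t)w(t)$. So the unitary map $f\mapsto wf$ from $L^2(\mu)$ onto $L^2(\theta)$ identifies $A_r$ with

$$Tf(s)=\int G(s,t)f(t)\,d\mu(t).$$

In this section, inner products and norms are those of $L^2(\mu)$.

Since $\sum_j|v_j(s)v_j(t)|\le1$ and $\theta$ is integrable, the self-adjoint operator $T$ is Hilbert–Schmidt, and

$$\langle Tf,f\rangle=\sum_{j\ge0}\frac{\langle f,t^j\rangle^2}{(j+r)!}\ge0 .$$

This is strictly positive for every nonzero polynomial $f$. Hence $T$ has infinitely many positive eigenvalues. List them with multiplicity as $\nu_0\ge\nu_1\ge\cdots$, with orthonormal eigenfunctions $f_0,f_1,\dots$.

Similarly, for distinct points $z_i$ and a nonzero vector $\gamma$,

$$\sum_{i,l}\gamma_i\gamma_lG(z_i,z_l)=\sum_{j\ge0}\frac{\big(\sum_i\gamma_iz_i^j\big)^2}{(j+r)!}>0, \tag{1}$$

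because polynomials take arbitrary values at the $z_i$.

The Gaussian factor in $\mu$ gives $\int e^{R|t|}|f|\,d\mu<\infty$ for all $R$ and all $f\in L^2(\mu)$. Since $|G(s,t)|\le e^{|st|}$, each $Tf$ is entire. In particular, eigenfunctions with positive eigenvalue have entire representatives, and we always use these. Zeros are counted with multiplicity. A *sign change* is a real zero of odd multiplicity.

### Counting zeros

**Lemma 3.** *Let $\sigma$ be a signed measure with $\int e^{R|t|}\,d|\sigma|<\infty$ for all $R$. Suppose that $p\sigma$ is a nonzero positive measure, where $p(t)=\pm(t-z_1)\cdots(t-z_m)$ and the $z_i$ are real. Then $F(s)=\int G(s,t)\,d\sigma(t)$ has at most $m$ real zeros.*

*Proof.* Write $\partial=d/ds$. The series for $G$ gives $\partial^r\big(s^rG(s,t)\big)=e^{st}$. Therefore

$$p(\partial)\,\partial^r\big(s^rF(s)\big)=\int e^{st}p(t)\,d\sigma(t)>0\qquad(s\in\mathbb R).$$

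By Rolle's theorem, each of the $m+r$ factors $\partial-z=e^{zs}\,\partial\,e^{-zs}$ lowers the number of real zeros by at most one. So $s^rF(s)$ has at most $m+r$ real zeros, and the factor $s^r$ accounts for $r$ of them. ∎

Let $f\in L^2(\mu)$ be entire and nonzero. Taking $\sigma=f\mu$, with the sign changes of $f$ as the $z_i$, gives:

$$\text{if $f$ has $m<\infty$ sign changes, then $Tf$ has at most $m$ real zeros.} \tag{2}$$

### Few sign changes force a large eigenvalue

**Lemma 4.** *If $f$ is an eigenfunction of $T$ with eigenvalue $\lambda>0$ and exactly $m<\infty$ sign changes, then $\lambda>\nu_{m+1}$.*

*Proof.* Let $Z=\{z_1,\dots,z_m\}$ be the set of sign changes. By (2), these are the only real zeros of $f=\lambda^{-1}Tf$. The matrix $M=[G(z_i,z_l)]$ is invertible by (1). Define the symmetric kernel

$$H(s,t)=G(s,t)-\sum_{i,l=1}^mG(s,z_i)\,(M^{-1})_{il}\,G(z_l,t),$$

with $H=G$ if $m=0$. It lies in $L^2(\mu\otimes\mu)$ and vanishes when $s\in Z$. Also,

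$$\int H(s,t)g(t)\,d\mu(t)=Tg(s)\qquad\text{whenever $Tg$ vanishes on $Z$.} \tag{3}$$

Fix $t\notin Z$. The function $H(\cdot,t)$ has the form in Lemma 3, with $\sigma=\delta_t-\sum_i\gamma_i\delta_{z_i}$ for certain $\gamma_i$. Here $p\sigma=p(t)\delta_t$, which is positive for one choice of the sign of $p$. So $H(\cdot,t)$ has simple zeros at the points of $Z$ and no other real zeros.

It follows that $H(s,t)f(s)f(t)$ has one strict sign for all $s\notin Z$. That sign is positive at $s=t$, since $H(t,t)$ is the quadratic form (1) evaluated at the coefficients of $\sigma$. Thus

$$H(s,t)f(s)f(t)>0\qquad(s,t\notin Z). \tag{4}$$

The span of $f_0,\dots,f_{m+1}$ has dimension $m+2$. It therefore contains a unit vector $g$ such that $Tg$ vanishes on $Z$ and $g\perp f$. The ratio $g/f$ is not almost everywhere constant, so (4) gives

$$
0<\frac12\iint H(s,t)f(s)f(t)\left(\frac{g(s)}{f(s)}-\frac{g(t)}{f(t)}\right)^2d\mu(s)\,d\mu(t)
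=\lambda-\langle Tg,g\rangle\le\lambda-\nu_{m+1}.
$$

To check the equality, expand the square. Each squared term contributes $\lambda\|g\|^2/2$, by Tonelli's theorem and (3) applied to $f$. The cross term contributes $-\langle Tg,g\rangle$, by (3) applied to $g$. ∎

### Conclusion by the power method

Fix $n\ge0$. Choose a nonzero polynomial $q$ of degree at most $n$ that is orthogonal to $f_0,\dots,f_{n-1}$. Let $\lambda$ be the largest eigenvalue whose eigenspace is not orthogonal to $q$, and let $f$ be the projection of $q$ onto that eigenspace. Since $Tq\ne0$, we have $0<\lambda\le\nu_n$.

By the spectral theorem,

$$q_N:=\lambda^{-N}T^Nq\longrightarrow f\quad\text{in }L^2(\mu).$$

The convergence is also pointwise, because $q_{N+1}(s)=\lambda^{-1}\langle G(s,\cdot),q_N\rangle$.

By (2) and induction, every $q_N$ has at most $n$ real zeros. Hence $f$ has $m\le n$ sign changes. Otherwise $f$ would take strictly alternating signs at $n+2$ points, and so would $q_N$ for large $N$.

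Lemma 4 now gives

$$\nu_{m+1}<\lambda\le\nu_n .$$

This forces $m+1>n$, so $m=n$. Consequently $\nu_{n+1}<\nu_n$ and $\lambda=\nu_n$.

Since $n$ was arbitrary, all positive eigenvalues are simple. Thus $f_n$ is a multiple of $f$ and has exactly $n$ sign changes. By (2), these are simple zeros and there are no other real zeros.

Finally, let $\theta$ be even. Then $T$ commutes with reflection, so $f_n(-t)=\pm f_n(t)$ by simplicity. The signs of $f_n$ near $-\infty$ and near $+\infty$ differ by the factor $(-1)^n$. So $f_n$ has parity $(-1)^n$, and $wf_n$ has parity $(-1)^{r+n}$. ∎

## 3. Proof of Corollary 2

The assertions about $A_3$ are Theorem 1 with $r=3$.

Let $h_j$ be the orthonormal Hermite polynomials in $L^2(\Phi)$. Their generating function gives $\int e^{itx}h_j(x)\,d\Phi(x)=i^jv_j(t)$. The operator $L$ annihilates $h_0$, and $\Pi$ removes $h_1$ and $h_2$. For $j,l\ge3$, Fubini's theorem gives

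$$\langle \Pi L\Pi h_l,h_j\rangle_\Phi=i^{\,j-l}\langle v_j,v_l\rangle_\theta .$$

The right side vanishes unless $j-l$ is even.

Define $V:L^2(\Phi)\to L^2(\theta)$ by $Vh_j=(-1)^{\lfloor j/2\rfloor}v_j$ for $j\ge3$, and $Vh_j=0$ for $j\le2$. This operator is Hilbert–Schmidt and preserves parity, and

$$V^*V=\Pi L\Pi,\qquad VV^*=A_3 .$$

For $\lambda>0$, it maps the $\lambda$-eigenspace of $V^*V$ bijectively onto that of $VV^*$, with inverse $\lambda^{-1}V^*$. ∎

## 4. Coincidences with the unperturbed eigenvalues

Now let $\theta$ be the $N(0,\beta^2)$ density, where $\beta=\sqrt\rho/(1-\rho)$ and $0<\rho<1$. Put $\alpha^2=(1-\rho^2)/\rho$. We use the classical diagonalization of the Gaussian kernel, which is Mehler's formula; see [3, Section 2] or [2, Proposition 4.1]. It states that the functions

$$e_n(t)=\Big(\frac{1+\rho}{1-\rho}\Big)^{1/4}e^{-(1-\rho)t^2/2}\,h_n(\alpha t)$$

form an orthonormal basis of $L^2(\theta)$, and that $A_0e_n=(1-\rho)\rho^ne_n$.

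As in [1], put

$$
\kappa_k=(1-\rho)\rho^{2k},\qquad b_k=\frac{\rho-2k\alpha^2}{\sqrt2},\qquad
E_j(\rho)=1+b_j^2+\sum_{k\ne j}\frac{\langle v_0,e_{2k}\rangle_\theta^2\,(b_k-b_j)^2}{\kappa_j-\kappa_k}.
$$

**Theorem 5** ([1, Theorem 7]). *The number $\kappa_j$ is an even eigenvalue of $A_3$ if and only if $E_j(\rho)=0$. This never happens for $j=0$. For each $j\ge1$ it happens at exactly one parameter $\rho_j$. At that parameter, $\kappa_j=\lambda_j^{\rm even}$ is a simple eigenvalue of $A_3$, and $E_j'(\rho_j)>0$. Moreover,*

$$0<\rho_1<\rho_2<\cdots,\qquad\rho_j\to1 .$$

In particular, at most one such coincidence occurs for each $\rho$. The same classification holds for the even part of the variance-only operator $A_3+v_1\otimes v_1$, since $v_1$ is odd.

The negative binomial weights, the bounds (5) and the criterion (6) below also appear in [2]. We derive them directly.

*Proof.* **Step 1: reduction to a diagonal operator.** Put

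$$c_k=4^{-k}\binom{2k}{k},\qquad \omega_k=\sqrt{1-\rho^2}\,c_k\rho^{2k}.$$

The $c_k$ decrease strictly from $c_0=1$, and $c_k\sim(\pi k)^{-1/2}$. The equation $A_0e_{2k}=\kappa_ke_{2k}$ reads

$$\sum_{l\ge0}\langle v_l,e_{2k}\rangle_\theta\frac{s^l}{\sqrt{l!}}=\kappa_k\,e^{s^2/2}e_{2k}(s).$$

Since $h_{2k}(u)=(-1)^k\sqrt{c_k}\,(1-ku^2+\cdots)$, comparing the coefficients of $1$ and $s^2$ gives

$$\langle v_0,e_{2k}\rangle_\theta=(-1)^k\sqrt{\kappa_k\omega_k},\qquad \langle v_2,e_{2k}\rangle_\theta=b_k\langle v_0,e_{2k}\rangle_\theta .$$

The $\omega_k$ form a negative binomial distribution with mean $\rho/(2\alpha^2)$ and variance $1/(2\alpha^4)$. So the sequences $1$ and $(b_k)$ are an orthonormal basis of the affine sequences in $\ell^2(\omega)$. Let $Y$ be their orthogonal complement, $Q$ the projection onto $Y$, and $D$ multiplication by $(\kappa_k)$.

Under the isometry $y\mapsto\sum_k(-1)^k\sqrt{\omega_k}\,y_ke_{2k}$, the even part $A_0-v_0\otimes v_0-v_2\otimes v_2$ of $A_3$ becomes $D^{1/2}QD^{1/2}$. Its positive eigenvalues are therefore those of $QDQ$, with the same multiplicities.

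No nonzero element of $Y$ is supported at a single point. This gives

$$\kappa_{m+1}<\lambda_m^{\rm even}<\kappa_{m-1}\qquad(m\ge1). \tag{5}$$

Indeed, the elements of $Y$ supported in $\{0,\dots,m+1\}$ form an $m$-dimensional space on which the Rayleigh quotient of $D$ exceeds $\kappa_{m+1}$. The span of the first $m$ eigenvectors of $QDQ$ contains a nonzero sequence that vanishes for $k<m-1$, and its Rayleigh quotient is less than $\kappa_{m-1}$.

By (5), $\kappa_0$ is not an even eigenvalue, and $\lambda_m^{\rm even}=\kappa_j$ forces $m=j$. Simplicity follows from Theorem 1.

**Step 2: the criterion.** The number $\kappa_j$ is an eigenvalue of $QDQ$ exactly when $(\kappa_j-\kappa_k)y_k$ is affine in $k$ for some nonzero $y\in Y$. This affine sequence vanishes at $k=j$. It is not identically zero, since $y$ is not supported at one point. So, up to a scalar,

$$y_k=\frac{k-j}{\kappa_j-\kappa_k}\qquad(k\ne j).$$

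Such a sequence grows linearly, so it lies in $\ell^2(\omega)$. The condition $y\perp1$ only determines $y_j$. The remaining condition $y\perp(k-j)$ is

$$S_j:=\sum_{k\ne j}\frac{\omega_k(k-j)^2}{\kappa_j-\kappa_k}=0. \tag{6}$$

Substituting $1+b_j^2=\sum_k\omega_k(b_k-b_j)^2$ in the definition of $E_j$ gives $E_j=2\alpha^4\kappa_jS_j$.

**Step 3: termwise monotonicity.** Write $\rho^2=e^{-a}$ with $a>0$, and put

$$B(u)=\frac{u}{e^u-1}=\Big(\int_0^1e^{uv}\,dv\Big)^{-1}.$$

Then $B>0$ and $B'<0$ on $\mathbb R$, and $B(0)=1$. Both $B$ and $B'$ decay exponentially at $+\infty$. The definitions give

$$S_j=\frac1a\sqrt{\frac{1+\rho}{1-\rho}}\;W_j(a),\qquad W_j(a):=\sum_{k\ge0}c_k\,(k-j)\,B\big(a(k-j)\big).$$

Thus $E_j$ is a smooth positive multiple of $W_j$, and

$$W_j'(a)=\sum_{k\ge0}c_k\,(k-j)^2B'\big(a(k-j)\big)<0 .$$

As $a\downarrow0$, monotone convergence gives $W_j(a)\to\sum_kc_k(k-j)=+\infty$. Keeping only the term $k=0$ and the positive terms gives

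$$W_j(a)\le-j+\sum_{h\ge1}hB(ah). \tag{7}$$

The last sum is finite and tends to zero as $a\to\infty$. So for $j\ge1$ the function $W_j$ has exactly one zero $a_j$. Put $\rho_j=e^{-a_j/2}$. Since $W_j'(a_j)<0$ and $da/d\rho<0$, we have $E_j'(\rho_j)>0$.

For fixed $a$, the right side of (7) is negative for all large $j$. Hence $a_j\to0$ and $\rho_j\to1$.

**Step 4: ordering.** Here we keep the summation by parts used in [1]. Fix $a$ and put $\psi(h)=hB(ah)$. This function is negative and increasing for $h<0$, and nonnegative for $h\ge0$. Since $\sum_k(c_k-c_{k+1})=1$,

$$W_j(a)-W_{j+1}(a)=\sum_{k\ge0}(c_k-c_{k+1})\big(\psi(k-j)-\psi(-j-1)\big)>0 .$$

So $W_{j+1}(a_j)<0$. This gives $a_{j+1}<a_j$, that is, $\rho_{j+1}>\rho_j$. ∎

After rescaling, $W_j$ is essentially a Riemann sum. This gives the rate at which $\rho_j\to1$.

**Corollary 6.** *The function*

$$I(\tau)=\int_0^\infty y^{-1/2}(y-1)\,B\big(\tau(y-1)\big)\,dy$$

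*has a unique zero $\tau_*\in(0,\infty)$. As $j\to\infty$,*

$$1-\rho_j\sim\frac{\tau_*}{2j},\qquad(1-\rho_j)\rho_j^{2j}\sim\frac{\tau_*e^{-\tau_*}}{2j}.$$

*Proof.* For $y\ne1$ the integrand decreases strictly in $\tau$. By dominated and monotone convergence, $I$ is continuous and decreases strictly from $+\infty$ to $-\infty$.

Fix $\tau>0$ and put $\eta_j(y)=\lfloor jy\rfloor/j-1$. Then

$$j^{-3/2}W_j(\tau/j)=\int_0^\infty\sqrt j\,c_{\lfloor jy\rfloor}\,\eta_j(y)\,B\big(\tau\eta_j(y)\big)\,dy\longrightarrow\frac{I(\tau)}{\sqrt\pi}.$$

Dominated convergence applies because $c_k=O((k+1)^{-1/2})$, so the integrand is bounded in absolute value by $C_\tau\,y^{-1/2}e^{-\tau y/2}$.

Thus, if $0<\tau<\tau_*<\tau'$, then $W_j(\tau/j)>0>W_j(\tau'/j)$ for all large $j$. Hence $ja_j\to\tau_*$. Both claims follow from $\rho_j=e^{-a_j/2}$. ∎
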